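\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}(\C,\W)}
\newcommand{\Ho}{\mathcal{H}\mathrm{o}(\C,\W)}
\newcommand{\hC}{\mathrm{h}\C}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}{\overline}
\newcommand{\hp}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}
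\newcommand{\eps}{\varepsilon}
\newcommand{\stt}[3]{[\,#1\,|\,#2\,|\,#3\,]}
\newcommand{\zz}[2]{[\,#1\,|\,#2\,]}

\begin{document}

\title{A localization of bicategories via nested homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Descotte, Dubuc and Szyld localize a bicategory $\C$ at a family of arrows $\W$ by adding homotopies as 2-cells, assuming that $\W$ satisfies 3 for 2 and is generated by split arrows. We remove these assumptions by allowing left and right homotopies to be nested and to overlap, as in Mal'cev's conditions for embedding a semigroup in a group. For every pair $(\C,\W)$, the 2-cells of the localization between arrows of $\C$ are exactly these homotopies modulo four explicit relations. Hence they give the strict localization whenever a localization without new arrows exists at all. We show that this statement is false for the original homotopies, and remains false under any bound on the nesting, already for monoids.
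\end{abstract}

\section{Introduction}

To localize a bicategory $\C$ at a family $\W$ of arrows is to turn these arrows into equivalences in a universal way. In general this requires new arrows. They are spans in the calculus of fractions of Pronk \cite{Pronk} (see also \cite{PS}), and zigzags of arbitrary length in general constructions such as those of \cite{DK} and \cite{Abellan}. Quillen's homotopy category of fibrant-cofibrant objects \cite{Quillen} shows another possibility: the inverses may be present already, so that only the homotopies are missing.

Descotte, Dubuc and Szyld \cite{DDS} carried this idea to dimension 2. They use left homotopies depending only on $\W$, which we will call \emph{simple}, to construct a bicategory $\Ho$ with the objects and arrows of $\C$. Their main theorem \cite[Th.~3.53]{DDS} states that $\C\to\Ho$ is a localization, and even a strict one, provided that $\W$ satisfies 3 for 2 and that each of its arrows is isomorphic to a composite of sections and retractions lying in $\W$. The construction is applied to model bicategories in \cite{DDS2} and to model categories in \cite{DG}.

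Two questions remain. The first is how far the hypothesis can be weakened. The most one could hope for is that homotopies give the localization whenever it needs no new arrows. The second, raised in \cite[App.~A]{DDS}, asks for a syntactic description of the equivalence relation between homotopies, which is defined there by quantifying over 2-functors out of $\C$. We answer both by means of the following construction.

\smallskip
\noindent{\bf The bicategory $\N$ and the 2-functor $i:\C\to\N$.}
A simple homotopy takes a composite $hd_0$, sets $h$ aside and puts an arrow $s\in\W$ in its place, applies a 2-cell $sd_0\To sd_1$, and restores $h$. In a \emph{nested homotopy} such replacements can be made repeatedly, at either end of the arrow. At each end they are undone in reverse order, but the two ends are independent of each other. The objects and arrows of $\N$ are those of $\C$, and its 2-cells are the nested homotopies modulo the four relations of Definition~\ref{def:germ}. The 2-functor $i$ regards a 2-cell as a homotopy with a single step.

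\smallskip
Without any hypothesis on $(\C,\W)$, we prove that the 2-cells of $\N$ are in bijection with the 2-cells of the localization between arrows of $\C$ (Theorem~\ref{th:cells}). From this we obtain the main result (Theorem~\ref{th:main}): \emph{$i$ is a strict localization if and only if $(\C,\W)$ has some localization which adds no new arrows up to isomorphism}. In particular the hypotheses of \cite{DDS} can be replaced by the 1-dimensional Whitehead condition of Szyld \cite{Szyld}, which is also necessary when all 2-cells are invertible (Corollary~\ref{cor:whitehead}). The theorem applies as well to families generated by arrows which have adjoints (Corollary~\ref{cor:adjoints}). Under the hypotheses of \cite{DDS} we have $\N\cong\Ho$ (Theorem~\ref{th:simple}).

The enlargement of the notion of homotopy cannot be avoided. For each $n$ we construct a monoid whose localization at all its elements needs no new arrows, but in which every homotopy between distinct arrows must at some moment have $n$ replacements pending at \emph{both} ends (Theorem~\ref{th:sharp}). Thus the main theorem is false for $\Ho$, and for every notion of homotopy defined by finitely many shapes of finite diagrams. The appendices return to simple homotopies and describe the relations between them.

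\smallskip
The pattern of a nested homotopy is taken from Mal'cev's solution of the problem of embedding a semigroup in a group \cite{Malcev1}; see \cite[Ch.~12]{CP}, and \cite{Johnstone} for categories. His theorem says which elements become equal. Theorem~\ref{th:cells} is a 2-dimensional version, which allows non-invertible 2-cells and determines when two derivations give the same 2-cell. Theorem~\ref{th:sharp} strengthens his result that no finite set of conditions suffices \cite{Malcev2}, since our monoids have a trivial universal group. We compute hom-categories by freely completing a representable module. This is a familiar method, used recently by Abell\'an \cite{Abellan} to adjoin adjoints. Our completion, which first makes functors essentially surjective and then fully faithful, is close in spirit to the construction of localizations in \cite{RSS}. Evaluating homotopies on pseudofunctors, and the strict form of the universal property, come from \cite{DDS}.

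\section{Preliminaries on bicategories}

We use the terminology of \cite[\S2]{DDS}. In particular, a 2-functor is a pseudofunctor whose structural 2-cells are identities. Vertical composition is written $\circ$ and horizontal composition by juxtaposition. We enlarge the universe when necessary, so that the bicategories being localized are small, and $\Cat^{\op}$ (with only the arrows reversed) is allowed as a target.

\begin{definition}[{\cite[Def.~3.36]{DDS}}]
A pseudofunctor \emph{inverts} $\W$ if it maps the arrows of $\W$ to equivalences. Such pseudofunctors span a full subbicategory $\Hom_\W(\C,\D)$ of $\Hom(\C,\D)$. A pseudofunctor $\gamma:\C\to\LL$ which inverts $\W$ is a \emph{localization} if
$\gamma^*:\Hom(\LL,\D)\to\Hom_\W(\C,\D)$
is a biequivalence for every $\D$. It is a \emph{strict localization} if $\gamma^*$ is always an isomorphism.
\end{definition}

\begin{para}\label{strictification}
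{\bf Strictification.} The 2-category $\ov\C$ has the objects of $\C$. Its arrows are the strings of composable arrows of $\C$, and its 2-cells are the 2-cells between their composites. Sending an arrow to a string of length one gives a biequivalence $\C\to\ov\C$. A pseudofunctor $F:\C\to\D$ induces a 2-functor $\ov F:\ov\C\to\ov\D$, which applies $F$ to each term of a string, and $\ov{GF}=\ov G\,\ov F$.

This construction is left adjoint to the inclusion of 2-categories and 2-functors into bicategories and pseudofunctors (\cite[\S4.10]{GPS}, \cite{Campbell}). Hence each 2-functor from $\ov\C$ to a 2-category factors through $\ov F$, where $F$ is its restriction to $\C$.
\end{para}

\begin{para}\label{factorization}
{\bf Changing the 2-cells.} For a pseudofunctor $J:\C\to\mathcal K$ there is a bicategory $\C_J$ with the objects, arrows and composition of arrows of $\C$, whose 2-cells $f\To g$ are the 2-cells $Jf\To Jg$ \cite[2.9]{DDS}. Horizontal composition of 2-cells is that of $\mathcal K$, conjugated by the structural 2-cells of $J$. Applying $J$ to 2-cells defines a 2-functor $\C\to\C_J$.
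\end{para}

\begin{para}
{\bf Modules.} A \emph{module} is a 2-functor $M:\ov\C^{\op}\to\Cat$. We write the action on the right: for an object $m$ and a morphism $\xi$ of $M(X)$, an arrow $k:X'\to X$ and a 2-cell $\mu:k\To k'$, we have $mk$, $\xi k$ and $m\mu:mk\to mk'$. The module is \emph{local} if the arrows of $\W$ act by equivalences.

A \emph{map} of modules $\Phi:M\to M'$ is a pseudonatural transformation. It consists of functors $M(X)\to M'(X)$ and isomorphisms $\Phi_{m,k}:\Phi(m)k\to\Phi(mk)$, natural in $m$ and $k$, such that
\begin{equation}\label{eq:cocycle}
\Phi_{m,1}=\mathrm{id},\qquad \Phi_{m,k\ell}=\Phi_{mk,\ell}\circ(\Phi_{m,k}\,\ell).
\end{equation}
It is \emph{strict} if these isomorphisms are identities. Maps and modifications form a category $[M,M']$.
\end{para}

\begin{lemma}\label{lem:yoneda}
Let $\gamma:\C\to\LL$ be a localization, let $Y\in\C$, and let $R_Y$ be the module $\ov\LL(\ov\gamma-,\gamma Y)$. For each local module $M$, evaluation at $1_{\gamma Y}$ is an equivalence $[R_Y,M]\to M(Y)$.
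\end{lemma}

\begin{proof}
The biequivalences of \ref{strictification} show that $\ov\gamma$ is also a localization. Use its universal property with target $\Cat^{\op}$. Up to equivalence, $M$ is the restriction of a pseudofunctor $M':\ov\LL^{\op}\to\Cat$, and $[R_Y,M]$ is the category of pseudonatural transformations $\ov\LL(-,\gamma Y)\to M'$. The bicategorical Yoneda lemma finishes the proof.
\end{proof}

\section{The bicategory of nested homotopies}

Throughout this section $\C$ is a bicategory and $\W$ is an arbitrary family of its arrows. We compute in $\ov\C$, where the members of $\W$ are strings of length one.

\begin{definition}\label{def:state}
A \emph{left frame} is a pair of arrows $(h,s)$ with a common source and with $s\in\W$. A \emph{right frame} is a pair $(t,k)$ with a common target and with $t\in\W$. A \emph{state} $\stt{\sigma}{f}{\tau}$ from $X$ to $Y$ consists of an arrow $f$ and two lists
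\[
\sigma=(h_1,s_1)\cdots(h_p,s_p),\qquad \tau=(t_q,k_q)\cdots(t_1,k_1)\qquad(p,q\geq0)
\]
of left and right frames respectively, such that the formal word
\begin{equation}\label{eq:word}
h_1s_1^{-1}\cdots h_ps_p^{-1}\;f\;t_q^{-1}k_q\cdots t_1^{-1}k_1
\end{equation}
is composable and goes from $X$ to $Y$. There are three kinds of \emph{steps} between states:
\[
\begin{array}{lrcl}
\text{a \emph{cell step} for each }\mu:f\To g, & \stt{\sigma}{f}{\tau}&\longrightarrow&\stt{\sigma}{g}{\tau};\\[.5ex]
\text{\emph{left steps},} & \stt{\sigma}{hd}{\tau}&\longleftrightarrow&\stt{\sigma(h,s)}{sd}{\tau};\\[.5ex]
\text{\emph{right steps},} & \stt{\sigma}{ek}{\tau}&\longleftrightarrow&\stt{\sigma}{et}{(t,k)\tau}.
\end{array}
\]
A left or right step \emph{opens} a frame when read forwards and \emph{closes} it when read backwards.
\end{definition}

\begin{definition}
A \emph{zigzag} is a state with $q=0$, written $\zz{\sigma}{f}$. We identify arrows with the states having $p=q=0$. A \emph{path} $H:x\hp y$ is a finite, possibly empty, sequence of consecutive steps from a zigzag $x$ to a zigzag $y$. Its intermediate states are arbitrary. Concatenation is written $K\circ H$.

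A \emph{nested homotopy} is a path between two arrows. Its \emph{depth} is the maximum of $p+q$ over its states, and its \emph{overlap} is the maximum of $\min(p,q)$.
\end{definition}

\begin{para}\label{operations}
We will use four operations on paths.

The path $H\ell$ is obtained by composing the last arrow of each word \eqref{eq:word} with an arrow $\ell$. This last arrow is $k_1$ if $q>0$ and $f$ if $q=0$; in the latter case a cell step $\mu$ becomes $\mu\ell$. In the same way $rH$ is obtained by composing $r$ with the first arrow of each word. These two operations are associative and unital, commute with each other, and preserve concatenation.

Let $x=\zz{\sigma}{e}$ and $y=\zz{\sigma'}{e'}$, let $t\in\W$, and let $H:xt\hp yt$. We define $H/t:x\hp y$ as
\[
\zz{\sigma}{e}\longrightarrow\stt{\sigma}{et}{(t,1)}\longrightarrow\cdots\longrightarrow\stt{\sigma'}{e't}{(t,1)}\longrightarrow\zz{\sigma'}{e'},
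\]
where the middle part is $H$ with $(t,1)$ appended at the right end of every state. Symmetrically, a nested homotopy $H:sd\hp sd'$ with $s\in\W$ gives $s\backslash H:d\hp d'$, by opening and closing the frame $(1,s)$.
\end{para}

\begin{remark}\label{rem:examples}
A homotopy of \cite[Def.~3.3]{DDS} gives the nested homotopy $\eps\circ h(s\backslash\alpha)\circ\eta$, where $\eta:f\To hd_0$, $\alpha:sd_0\To sd_1$ and $\eps:hd_1\To g$ are 2-cells and $\alpha$ is invertible. These are the \emph{simple} homotopies. They have depth 1 and overlap 0. (In \cite{DDS} a factorization of $\alpha$ is also given, which does not affect the class of the homotopy \cite[Rem.~3.18]{DDS}.)

For an example of overlap 1, take 2-cells $et\To hd$, $sd\To e't$ and $e'k\To sd'$ with $s,t\in\W$. They give
\begin{multline*}
ek\to\stt{}{et}{(t,k)}\to\stt{}{hd}{(t,k)}\to\stt{(h,s)}{sd}{(t,k)}\\
\to\stt{(h,s)}{e't}{(t,k)}\to\zz{(h,s)}{e'k}\to\zz{(h,s)}{sd'}\to hd'.
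\end{multline*}
Here the frame opened first is also closed first.
\end{remark}

\begin{remark}\label{rem:cut}
Cutting a path at all its zigzags writes it uniquely as a concatenation of cell steps, left steps, and paths $(H/t)k$. Indeed, in a piece which starts by opening $(t,k)$, that frame stays at the right end of every state until the last step. Deleting it from the intermediate states gives $H$. Since $H$ is shorter than the given path, we can use this decomposition in inductions on length.
\end{remark}

For $x=\zz{\sigma}{f}$ and $\mu:k\To k'$, we write $x\mu:xk\hp xk'$ for the cell step $f\mu$.

\begin{definition}\label{def:germ}
The relation $\approx$ is the least equivalence relation between parallel paths which is compatible with concatenation, with $H\mapsto H\ell$ and with $H\mapsto H/t$, and which satisfies the following.

\smallskip
\noindent{\bf G1.} Consecutive cell steps $\mu$, $\mu'$ are related to the cell step $\mu'\circ\mu$, and an identity cell step is related to the empty path.

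\smallskip
\noindent{\bf G2.} A left step followed by its reverse is related to the empty path.

\smallskip
\noindent{\bf G3.} $y\mu\circ Hk\approx Hk'\circ x\mu$, for $H:x\hp y$ and $\mu:k\To k'$.

\smallskip
\noindent{\bf G4.} $(H/t)t\approx H$ and $(Kt)/t\approx K$, for $t\in\W$, $H:xt\hp yt$ and $K:x\hp y$.

\smallskip
\noindent We denote by $P_Y(X)$ the category whose objects are the zigzags from $X$ to $Y$ and whose morphisms are the classes $[H]$ of paths.
\end{definition}

The relations {\bf G4} are nested, right-handed instances of the germ relation of \cite[App.~A]{DDS} and \cite{DG}: they compare a cylinder built on $t$ with a trivial one.

\begin{proposition}\label{prop:local}
The operations $x\ell$, $H\ell$ and $x\mu$ make $P_Y$ a local module.
\end{proposition}

\begin{proof}
Arrows act by functors, and the action is strictly associative and unital. By {\bf G3} the steps $x\mu$ form a natural transformation. By {\bf G1} this assignment preserves vertical composition and identities. It preserves whiskering because $(x\mu)\ell=x(\mu\ell)$ and $(xr)\mu=x(r\mu)$. Thus $P_Y$ is a module.

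An arrow $t\in\W$ acts fully faithfully by {\bf G4}. It acts essentially surjectively since, by {\bf G2}, a zigzag $\zz{\sigma}{h}$ with the same source as $t$ is isomorphic to $\zz{\sigma(h,t)}{1}\,t$.
\end{proof}

The next lemma is the key to the results of this section.

\begin{lemma}\label{lem:rigid}
Let $M$ be a local module and let $\Phi,\Psi:P_Y\to M$ be maps. Every isomorphism $\Phi(1_Y)\to\Psi(1_Y)$ is the component at $1_Y$ of an invertible modification $\rho:\Phi\to\Psi$.
\end{lemma}

\begin{proof}
We need isomorphisms $\rho_x:\Phi x\to\Psi x$, natural in $x$, such that
\begin{equation}\label{eq:modif}
\rho_{xk}\circ\Phi_{x,k}=\Psi_{x,k}\circ(\rho_x\,k).
\end{equation}
Put $z_\sigma=\zz{\sigma}{1}$, so that each zigzag is uniquely of the form $z_\sigma f$. Once $\rho_{z_\sigma}$ has been chosen, we define $\rho_{z_\sigma f}$ by \eqref{eq:modif} for the pair $(z_\sigma,f)$. By \eqref{eq:cocycle}, equation \eqref{eq:modif} then holds for every pair $(z_\sigma f,k)$.

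We choose $\rho_{z_\sigma}$ by induction on the length of $\sigma$. For the empty list it is given. Let $\sigma'=\sigma(h,s)$, and let $o:z_\sigma h\to z_{\sigma'}s$ be the class of the opening step, which is invertible. Since $s$ acts fully faithfully on $M$, there is a unique isomorphism $\rho_{z_{\sigma'}}$ for which the resulting $\rho_{z_{\sigma'}s}$ equals $\Psi o\circ\rho_{z_\sigma h}\circ(\Phi o)^{-1}$.

It remains to prove naturality. Call $\xi:x\to y$ \emph{good} if $\rho_y\circ\Phi\xi=\Psi\xi\circ\rho_x$. Composites and inverses of good morphisms are good. By \eqref{eq:modif} and the naturality of $\Phi_{x,k}$ and $\Psi_{x,k}$ in $x$, the morphism $\xi k$ is good exactly when
\[
(\rho_y\circ\Phi\xi)\,k=(\Psi\xi\circ\rho_x)\,k.
\]
So $\xi k$ is good if $\xi$ is, and the converse holds when $k\in\W$.

Now use induction on the length of a path and Remark~\ref{rem:cut}. A cell step $z\mu$, with $z=z_\sigma$ and $\mu:f\To g$, is good: by \eqref{eq:modif} and the naturality of $\Phi_{z,f}$ and $\Psi_{z,f}$ in $f$, this amounts to $\rho_zg\circ(\Phi z)\mu=(\Psi z)\mu\circ\rho_zf$, which holds in any module. A left step is of the form $o\,d$ or its inverse, and $o$ is good by construction. Finally, if $[H]$ is good then so is $[H/t]$, because $[H/t]\,t=[H]$, and hence so is $[(H/t)k]$.
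\end{proof}

\begin{para}\label{values}
{\bf The value of a path.} Let $E:\ov\C\to\D$ be a 2-functor into a 2-category which inverts $\W$. For each $s\in\W$ choose a quasi-inverse $s^\circ$ of $Es$ and an invertible 2-cell $\eta_s:1\To s^\circ\,Es$. Put
\[
E\sigma=Eh_1\,s_1^\circ\cdots Eh_p\,s_p^\circ,\qquad V_E\zz{\sigma}{f}=E\sigma\,Ef.
\]
For $H:x\hp y$ we define $V_E(H):V_Ex\To V_Ey$ by induction, as the composite of the values of the pieces in Remark~\ref{rem:cut}:
\begin{itemize}
\item A cell step $\mu$ has the value $E\sigma\,E\mu$.
\item The step $\zz{\sigma}{hd}\to\zz{\sigma(h,s)}{sd}$ has the value $E\sigma\,Eh\,\eta_s\,Ed$. Its reverse has the inverse value.
\item The path $(K/t)k$ has the value $\xi\,Ek$, where $\xi$ is the unique 2-cell with $\xi\,Et=V_E(K)$.
\end{itemize}
\end{para}

\begin{proposition}\label{prop:values}
In the situation of \ref{values}:
\begin{enumerate}
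\item $V_E$ induces a strict map of modules $P_Y\to\D(E-,EY)$.
\item For a nested homotopy $H$, the 2-cell $V_E(H)$ is independent of the choices, and $V_{GE}(H)=G\,V_E(H)$ for every 2-functor $G$ between 2-categories.
\item $V_E(rH)=Er\,V_E(H)$ and $Es\,V_E(s\backslash H)=V_E(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The formula $V_E(H\ell)=V_E(H)\,E\ell$ is clear for each kind of piece. Equality of values is therefore compatible with the operations of Definition~\ref{def:germ}. It contains {\bf G1}, {\bf G2} and {\bf G4} by construction, and {\bf G3} by the interchange law of $\D$.

2. Two choices give two strict maps sending $1_Y$ to $1_{EY}$. Extend the identity of $1_{EY}$ to a modification $\rho$ by Lemma~\ref{lem:rigid}. By \eqref{eq:modif}, $\rho_f$ is an identity for every arrow $f$, so the two maps agree on nested homotopies. For the second assertion, make the choices $Gs^\circ$ and $G\eta_s$ for $GE$.

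3. The first formula follows by induction on length. The same induction shows that putting the frame $(1,s)$ in front of every state of $H$ changes its value to $s^\circ\,V_E(H)$. For $H:sd\hp sd'$, write $V_E(H)=Es\,\xi$. Then
$V_E(s\backslash H)=(\eta_s^{-1}Ed')\circ(s^\circ\,Es\,\xi)\circ(\eta_sEd)=\xi$.
\end{proof}

For a pseudofunctor $F:\C\to\D$ which inverts $\W$ and a nested homotopy $H$, put $\widehat{FH}=V_{\ov F}(H)$. If the ends of $H$ are arrows of $\C$, this is a 2-cell of $\D$, and for each pseudofunctor $G$ out of $\D$ we have
\begin{equation}\label{eq:natural}
\widehat{GFH}=G\,\widehat{FH}.
\end{equation}
For a simple homotopy, item 3 shows that $\widehat{FH}$ is the 2-cell with the same name in \cite{DDS}.

\begin{theorem}\label{th:cells}
Let $(\C,\W)$ be any pair.
\begin{enumerate}
\item Two parallel nested homotopies satisfy $H\approx K$ if and only if $\widehat{FH}=\widehat{FK}$ for every pseudofunctor $F$ which inverts $\W$.
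\item For every localization $\gamma:\C\to\LL$, the functors $V_{\ov\gamma}:P_Y(X)\to\ov\LL(\gamma X,\gamma Y)$ are equivalences. In particular, for arrows $f,g$ of $\C$, the assignment $[H]\mapsto\widehat{\gamma H}$ is a bijection from the classes of nested homotopies $f\hp g$ to the 2-cells $\gamma f\To\gamma g$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. One implication is contained in Proposition~\ref{prop:values}. For the other, regard $P_Y$ as a 2-functor $E:\ov\C\to\Cat^{\op}$. It inverts $\W$ by Proposition~\ref{prop:local}. Consider the composite of strict maps
\[
P_Y\xrightarrow{\ V_E\ }\Cat(P_Y(Y),P_Y(-))\longrightarrow P_Y,
\]
where the second one is evaluation at $1_Y$. This composite fixes $1_Y$, so it is isomorphic to the identity by Lemma~\ref{lem:rigid}. Hence the components of $V_E$ are faithful. By \ref{strictification}, $E$ factors through $\ov F$ for a pseudofunctor $F$ which inverts $\W$. If $\widehat{FH}=\widehat{FK}$, then $V_E(H)=V_E(K)$, and so $H\approx K$.

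2. Write $V=V_{\ov\gamma}:P_Y\to R_Y$. Both modules are local. By Lemma~\ref{lem:yoneda} there is a map $U:R_Y\to P_Y$ with $U(1_{\gamma Y})\cong1_Y$. Then $VU$ is isomorphic to the identity by Lemma~\ref{lem:yoneda}, and $UV$ is isomorphic to the identity by Lemma~\ref{lem:rigid}.
\end{proof}

\medskip
\noindent{\bf The bicategory $\N$ and the 2-functor $i:\C\to\N$.}
Let $\mathcal K$ have the objects and arrows of $\ov\C$, and the classes of nested homotopies as 2-cells. Vertical composition is concatenation, and whiskering is given by $rH$ and $H\ell$. Values preserve these operations by Proposition~\ref{prop:values}, and they detect equality of classes by Theorem~\ref{th:cells}(1). It follows that $rH$ is well defined on classes and that the interchange law holds, since it holds in each $\ov\D$. Thus $\mathcal K$ is a 2-category, and cell steps define a 2-functor $\ov\C\to\mathcal K$.

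\begin{definition}
Let $J$ be the composite $\C\to\ov\C\to\mathcal K$. We put $\N=\C_J$, and we let $i:\C\to\N$ be the 2-functor of \ref{factorization}.
\end{definition}

So $\N$ has the objects and arrows of $\C$, and its 2-cells $f\To g$ are the classes of nested homotopies $f\hp g$.

\medskip
\noindent{\bf The universal property of $i$.}
We first extend pseudofunctors along $i$, and then show that $i$ is a strict localization as soon as it inverts $\W$.

\begin{lemma}\label{lem:extension}
Each pseudofunctor $F:\C\to\D$ which inverts $\W$ extends to a pseudofunctor $F':\N\to\D$ with $F'i=F$ and $F'[H]=\widehat{FH}$. If $i$ inverts $\W$, then $\widehat{iH}=[H]$ for every 2-cell $[H]$ of $\N$.
\end{lemma}

\begin{proof}
Give $F'$ the objects, arrows and structural 2-cells of $F$. Values define a 2-functor $\mathcal K\to\ov\D$ extending $\ov F$, and this 2-functor takes the structural 2-cells of $J$ to those of $F$. Hence $F'$ preserves vertical composition and, by the definition of horizontal composition in $\C_J$, its structural 2-cells are natural. The remaining axioms involve only 2-cells coming from $\C$, so they are those of $F$.

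If $i$ inverts $\W$, then \eqref{eq:natural} gives $F'\,\widehat{iH}=\widehat{FH}=F'[H]$ for every such $F$. Theorem~\ref{th:cells}(1) then gives $\widehat{iH}=[H]$.
\end{proof}

\begin{proposition}\label{prop:strict}
If $i$ inverts $\W$, then it is a strict localization.
\end{proposition}

\begin{proof}
The 2-functor $i^*:\Hom(\N,\D)\to\Hom_\W(\C,\D)$ is surjective on objects by Lemma~\ref{lem:extension}. For any $G:\N\to\D$ we have $G[H]=G\,\widehat{iH}=\widehat{GiH}$, and the other data of $G$ are those of $Gi$. So $i^*$ is also injective on objects.

A pseudonatural transformation $\theta:F\To G$ between objects of $\Hom_\W(\C,\D)$ has at most one extension $F'\To G'$, since the components must be the same. We have to check that the 2-cells $\theta_f$ are natural with respect to the new 2-cells.

Let $\D^{\to}$ be the bicategory whose objects are the arrows of $\D$, whose arrows are the squares filled by an invertible 2-cell, and whose 2-cells are the pairs of 2-cells compatible with these fillings. The transformation $\theta$ is a pseudofunctor $T:\C\to\D^{\to}$ whose two projections are $F$ and $G$. A square whose two projections are equivalences is an equivalence in $\D^\to$, with a quasi-inverse obtained by taking mates. So $T$ inverts $\W$. For $H:f\hp g$, the 2-cell $\widehat{TH}$ has projections $\widehat{FH}$ and $\widehat{GH}$ by \eqref{eq:natural}. Their compatibility is the required equation
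\[
\theta_g\circ(\widehat{GH}\,\theta_X)=(\theta_Y\,\widehat{FH})\circ\theta_f.
\]

Finally, the data and the axiom of a modification refer only to objects and arrows of the domain. So $i^*$ is bijective on modifications.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{th:main}
For any bicategory $\C$ and any family $\W$ of arrows, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a localization $\gamma:\C\to\LL$ such that each arrow $\gamma X\to\gamma Y$ is isomorphic to $\gamma f$ for some $f:X\to Y$.
\item[(b)] For each $w:X\to Y$ in $\W$ there are an arrow $v:Y\to X$ and nested homotopies $vw\hp1_X$ and $1_X\hp vw$ whose two concatenations are related by $\approx$ to empty paths.
\item[(c)] The 2-functor $i:\C\to\N$ is a strict localization.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Then $\gamma w$ has a quasi-inverse of the form $\gamma v$, and Theorem~\ref{th:cells}(2) shows that $vw\cong1_X$ in $P_X(X)$. This is (b).

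Assume (b). Then $wvw\cong w$ in $P_Y(X)$. Since $w$ acts fully faithfully on $P_Y$, we get $wv\cong1_Y$. So $i$ inverts $\W$, and (c) follows from Proposition~\ref{prop:strict}.

Finally (c) implies (a), with $\gamma=i$.
\end{proof}

We give two conditions which can be checked without mentioning homotopies. Let $\hC$ be the category whose objects are those of $\C$ and whose morphisms are the isomorphism classes of arrows. Let $\hC[\W^{-1}]$ be its ordinary category of fractions.

\begin{corollary}\label{cor:whitehead}
If the functor $\hC\to\hC[\W^{-1}]$ is full, then $i$ is a strict localization. The converse holds if all 2-cells of $\C$ are invertible.
\end{corollary}

\begin{proof}
Let $w:X\to Y$ be in $\W$, and choose $v$ with $vw=1_X$ in $\hC[\W^{-1}]$. The sets of isomorphism classes of objects of the categories $P_X(-)$ form a presheaf on $\hC$. By Proposition~\ref{prop:local} it factors through $\hC[\W^{-1}]$. Thus $vw$ and $1_X$ act in the same way on the class of $1_X$, which is condition (b).

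If all 2-cells are invertible, there is a 2-functor $\C\to\hC[\W^{-1}]$, where the target has only identity 2-cells. The value of a homotopy $vw\hp1_X$ is then an equality. So (b) implies that each $w^{-1}$ comes from $\hC$.
\end{proof}

Fullness is the Whitehead condition of \cite{Szyld}. It holds under the hypotheses of \cite[Th.~3.53]{DDS}, even with 3 for 2 omitted, because a one-sided inverse of an isomorphism is its inverse.

\begin{corollary}\label{cor:adjoints}
Suppose that each arrow of $\W$ is isomorphic to a composite of arrows $w\in\W$, each of which has a left adjoint, has a right adjoint, or satisfies $wvw\cong w$ for some $v$. Then $i$ is a strict localization, and each 2-cell of $\N$ is the class of a homotopy of depth at most $1$.
\end{corollary}

\begin{proof}
The classes of homotopies of depth at most 1 form a subbicategory $\mathcal S\subset\N$ containing the image of $i$. We check that each $w$ as in the statement is an equivalence in $\mathcal S$. By Theorem~\ref{th:cells}(1), the necessary equations can be checked on values.

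If $\alpha:wvw\To w$ is invertible, then $w\backslash\alpha:vw\hp1$ and $\alpha/w:wv\hp1$ have the inverses $w\backslash\alpha^{-1}$ and $\alpha^{-1}/w$. Suppose that $w\dashv v$, with unit $\eta$ and counit $\eps$. These become invertible whenever $w$ becomes an equivalence. The identity $\eps w\circ w\eta=\mathrm{id}$ then shows that $w\backslash(\eps w)$ is inverse to $\eta$, and that $(w\eta)/w$ is inverse to $\eps$. If $v\dashv w$, use $(w\eps)/w$ and $w\backslash(\eta w)$ instead.

Thus $\C\to\mathcal S$ inverts $\W$, and Proposition~\ref{prop:strict} applies. By \eqref{eq:natural} for the inclusion of $\mathcal S$, each 2-cell $[H]=\widehat{iH}$ lies in $\mathcal S$.
\end{proof}

\begin{remark}
Let $\C$ be the free 2-category on an adjunction $w\dashv v$ \cite{SS}, and let $\W$ consist of all its arrows. Corollary~\ref{cor:adjoints} applies. On the other hand, the underlying category of $\C$ is free and its only invertible 2-cells are identities, so every simple homotopy has $d_0=d_1$. Since $\C$ has no 2-cell $vw\To1$, neither has $\Ho$, which is therefore not a localization.
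\end{remark}

\section{The necessity of nesting}

We show that Theorem~\ref{th:main} fails if the overlap of the homotopies is bounded, even when $\C$ is a monoid and $\W$ consists of all its elements. Fix $n\geq1$.

\begin{definition}
A \emph{word} in a category is a composable string of \emph{positive} letters $a$ and \emph{negative} letters $a^{-1}$, where $a$ is an arrow. Let $\nu(\omega)$ be the number of maximal blocks of negative letters in a word $\omega$. A \emph{move} replaces $\omega_1u\,\omega_2$ by $\omega_1u'\omega_2$, or conversely, where $(u,u')$ is one of
\[
(a\cdot b,\ ab),\quad(1,\ \emptyset),\quad(b^{-1}\cdot a^{-1},\ (ab)^{-1}),\quad(1^{-1},\ \emptyset),\quad(a\cdot a^{-1},\ \emptyset),\quad(a^{-1}\cdot a,\ \emptyset).
\]
The move is \emph{shallow} if $\nu(\omega_1u)\leq n$ or $\nu(u\,\omega_2)\leq n$. A category is \emph{$n$-separated} if any two parallel arrows joined by a chain of shallow moves are equal.
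\end{definition}

Deleting letters from a string never increases $\nu$. Groups are $n$-separated, and so is the union of an increasing sequence of $n$-separated monoids.

\begin{lemma}\label{lem:cone}
Each countable $n$-separated monoid $M$ is the endomorphism monoid of an object in a countable $n$-separated category $\B$, such that every functor from $\B$ to a groupoid sends all elements of $M$ to an identity.
\end{lemma}

\begin{proof}
For each $m\in M$ take a poset $S_m$ with four elements and the relations $a_j<b_k$, $j,k\in\{0,1\}$. Let $S$ be their disjoint union. Define a functor $\phi:S\to M$ by sending the relation $a_0<b_0$ of $S_m$ to $m$, and all other relations to $1$. Put $N=2n+3$, and let $Z$ be the poset $0<1>2<\cdots<N$. Let $T$ be $S\times Z$ with an additional element $c$, lying above exactly the elements of $S\times\{N-1,N\}$.

The category $\B$ consists of the poset $T$, an object $o$ with $\B(o,o)=M$, and the sets $\B((x,0),o)=M$ for $x\in S$. It has no other arrows. The composite
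\[
(x,0)\leq(y,0)\xrightarrow{\ m\ }o\xrightarrow{\ m'\ }o
\]
is $m'm\,\phi(x\leq y)$. This defines a category because $S\times\{0\}$ is downward closed in $T$. On the full subcategory obtained by omitting $c$ there is a functor $r$ to $M$. It sends $(x,j)\leq(y,k)$ to $\phi(x\leq y)$, and it is the identity on each copy of $M$.

Consider a functor from $\B$ to a groupoid. The four edges of $S_m\times\{j\}$ give a loop in the groupoid, and the loops for consecutive $j$ are conjugate. For $j=N$ the loop is trivial, because of $c$. For $j=0$ it is conjugate to the image of $m$ or to its inverse, by means of the arrows $1:(x,0)\to o$. So $m$ is sent to an identity.

To see that $\B$ is $n$-separated, give $o$ level $0$, $(x,j)$ level $j$, and $c$ level $N$. An arrow changes the level by at most 1. A block of letters of the same sign can be composed, so the objects it visits differ in level by at most 1. A word with $\nu\leq n$ has at most $2n+1$ blocks. If one of its ends has level $0$, it therefore cannot visit $c$.

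Two distinct parallel arrows of $\B$ have target $o$ and a source of level $0$. By the previous paragraph, a chain of shallow moves between them never introduces $c$. Applying $r$ would give a chain of shallow moves between two distinct elements of $M$, which is impossible.
\end{proof}

Given a category $\B$, adjoin a new object $*$ and, freely, an isomorphism $e_X:X\to *$ for each object $X$. The monoid of endomorphisms of $*$ is the \emph{universal monoid} $U\B$. There is a functor $\B\to U\B$ sending $a:X\to Y$ to $e_Y\,a\,e_X^{-1}$. The next lemma is a bounded analogue of Wehrung's criterion for embedding $U\B$ in a group \cite[Th.~10.1]{Wehrung}. Its proof adapts the usual corridor argument for free products.

\begin{lemma}\label{lem:monoid}
If $\B$ is $n$-separated, then $U\B$ is $n$-separated and $\B\to U\B$ is faithful.
\end{lemma}

\begin{proof}
Consider composable words from $*$ to $*$ in the $\B$-letters $a^{\pm1}$ and the $e$-letters $e_X^{\pm1}$. The moves are those of $\B$, together with insertions and deletions of $e_Xe_X^{-1}$ and $e_X^{-1}e_X$. We compute $\nu$, and define shallow moves, after deleting the $e$-letters. Each element of $U\B$ is represented by a \emph{reduced} word
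\[
(e_{Y_1}a_1e_{X_1}^{-1})\cdots(e_{Y_l}a_le_{X_l}^{-1}),
\]
that is, one in which no $a_j$ is an identity and $X_j\neq Y_{j+1}$ for all $j$. Two words without negative $\B$-letters represent the same element exactly when they are joined by moves through such words.

Choose a reduced word for each element of $U\B$, and substitute it for that letter. A move $(u,u')$ of $U\B$ becomes a chain of moves on the corresponding subword. Throughout this chain the $\B$-letters of the subword follow the sign pattern of $u$: all positive, all negative, positive then negative, or negative then positive. So a shallow move becomes a chain of shallow moves. Both assertions will thus follow if we show that \emph{reduced words $\omega,\omega'$ joined by a chain of shallow moves are identical}.

Follow each occurrence of an $e$-letter along the chain, and link any two occurrences which are inserted or deleted together. The resulting components, or \emph{strands}, are circles or arcs, and the ends of the arcs are the occurrences in $\omega$ and $\omega'$. All letters on a strand have the same object $X$. Let $\Gamma$ be the free group on the strands. Reading the $e$-letters of a word, with their exponents, gives a walk from $1$ in the Cayley tree of $\Gamma$. Its endpoint is the same for all words of the chain.

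For $g\in\Gamma$, let $\pi_g$ extract from a word the $\B$-letters which are read while the walk is at $g$. The extracted word is composable. Indeed, an excursion from $g$ leaves and returns along the same edge, so it begins with some $e_X^{\pm1}$, ends with $e_X^{\mp1}$, and has equal source and target. A move on $e$-letters does not change $\pi_g$. A move on $\B$-letters either does not change $\pi_g$ or changes it by the same move, which is still shallow. Suppose that $\pi_g\omega$ is a single letter $a_j$. As $\B$ is $n$-separated and $a_j$ is not an identity, the extracted chain never reaches the empty word. Moreover, if $\pi_g\omega'$ is a single letter, then it equals $a_j$.

Suppose that the walk of $\omega$ backtracks, so that two consecutive $e$-letters of $\omega$ are the ends of one strand. Since $X_j\neq Y_{j+1}$, they surround some $a_j$. This strand has no other occurrence in $\omega$ or $\omega'$. At the vertex $g$ where $a_j$ is read we therefore have $\pi_g\omega=a_j$ and $\pi_g\omega'=\emptyset$, a contradiction. The same argument applies to $\omega'$. Both walks are thus geodesics with the same ends, and they coincide. So the two words have the same $e$-letters, and their $j$-th $\B$-letters are each read alone at the same vertex. These letters are equal by the previous paragraph.
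\end{proof}

A \emph{quasi-identity} is an implication from finitely many monoid equations to another one, required to hold for all values of the variables.

\begin{theorem}\label{th:sharp}
For each $n\geq1$ there is a countable monoid $M_n$ which is not a group and has the following properties. We regard $M_n$ as a bicategory $\C$ with one object and only identity 2-cells, and we put $\W=M_n$.
\begin{enumerate}
\item The universal group of $M_n$ is trivial, and $i:\C\to\N$ is a strict localization.
\item The two ends of any nested homotopy of overlap less than $n$ are equal in $M_n$. Hence such homotopies do not invert $\W$, whatever relations are imposed on them. In particular $\C\to\Ho$ is not a localization.
\item Each quasi-identity valid in all groups holds in $M_n$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M^0$ be the group with two elements. Let $M^{j+1}=U\B$, where $\B$ is obtained from $M^j$ by Lemma~\ref{lem:cone}. By the two lemmas, these monoids are countable and $n$-separated. Moreover $M^j$ embeds in $M^{j+1}$ and has trivial image in its universal group. The union $M_n$ is thus $n$-separated and nontrivial, and its universal group is trivial. So it is not a group, and item 1 follows from Corollary~\ref{cor:whitehead}.

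For item 2, associate to a state its word \eqref{eq:word}, replacing each arrow of $\ov\C$ by its composite. Cell steps do not change this word. Opening a left frame at a state with $p$ left and $q$ right frames amounts to the three moves
\[
hd\ \longrightarrow\ h\cdot d\ \longrightarrow\ h\cdot s^{-1}\cdot s\cdot d\ \longrightarrow\ h\cdot s^{-1}\cdot sd.
\]
Each of them has $\nu(\omega_1u)\leq p+1$ and $\nu(u\,\omega_2)\leq q+1$, so it is shallow if $\min(p,q)<n$. Closing steps and right steps are treated in the same way. Since $M_n$ is $n$-separated, the ends of the homotopy are equal. A non-invertible element of $M_n$ therefore does not become an equivalence.

For item 3, the conclusion of the quasi-identity holds in the group presented by its hypotheses. It can thus be derived by a finite chain of words in the variables, where each step inserts or deletes $xx^{-1}$ or $x^{-1}x$, or replaces one side of a hypothesis by the other. Suppose that these words have at most $n$ negative letters. Substitute elements of $M_n$ satisfying the hypotheses. Each replacement can then be carried out by moves on positive letters, so we obtain a chain of shallow moves between the two sides of the conclusion.
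\end{proof}

Item 3 makes the obstruction independent of our definitions. Suppose that a notion of homotopy is given by finitely many shapes of finite commutative diagrams, and that homotopic arrows always become isomorphic in the localization. For monoids, with all elements in $\W$, each shape gives a quasi-identity valid in groups. So for large $n$ these homotopies join only equal elements of $M_n$.

\appendix

\section{On the relations between simple homotopies}

Assume, as in \cite{DDS}, that $\W$ contains the identities. An arrow is a \emph{quasiequivalence} if composition with it, on either side, is fully faithful. The 2-cells of $\Ho$ are finite sequences of simple homotopies. Two sequences are identified when they have the same value under every 2-functor sending $\W$ to quasiequivalences, or equivalently under every such pseudofunctor \cite[3.23, 3.24]{DDS}.

Let $\mathcal F$ be the bicategory obtained from $\C$, keeping its objects and arrows, as follows. For each invertible $\alpha:sd_0\To sd_1$ with $s\in\W$, we freely adjoin an invertible 2-cell $c:d_0\To d_1$ subject to the single relation $sc=\alpha$. Let $\sim$ be the congruence on $\hC$ generated by these pairs $(d_0,d_1)$. It is the left homotopy congruence of \cite{Szyld}.

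\begin{theorem}\label{th:simple}
Suppose that each arrow of $\W$ is invertible in $\hC/{\sim}$. Then $\C\to\Ho$ is a strict localization, and there are isomorphisms $\mathcal F\cong\Ho\cong\N$ under $\C$. If all 2-cells of $\C$ are invertible, the hypothesis is also necessary for $\C\to\Ho$ to be a localization.
\end{theorem}

\begin{proof}
In $\Ho$ the classes $[s\backslash\alpha]$ are invertible, satisfy $s[s\backslash\alpha]=\alpha$, and generate all 2-cells together with those of $\C$ \cite[3.34, 3.37, 3.33]{DDS}. They define a 2-functor $A:\mathcal F\to\Ho$ which is surjective on 2-cells.

Arrows related by $\sim$ are isomorphic in $\mathcal F$, so $\C\to\mathcal F$ inverts $\W$. By \cite[Th.~3.40]{DDS}, taking values extends it to a 2-functor $B:\Ho\to\mathcal F$. The value of $s\backslash\alpha$ is the unique 2-cell $c$ with $sc=\alpha$. Hence $BA$ is the identity and $A$ is an isomorphism. In particular $\C\to\Ho$ inverts $\W$, which by \cite[Cor.~3.48]{DDS} makes it a strict localization. By Theorem~\ref{th:main} so is $i$, and two strict localizations are isomorphic under $\C$.

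If all 2-cells of $\C$ are invertible, the ends of any simple homotopy are related by $\sim$. This gives the last assertion.
\end{proof}

The hypotheses of \cite[Th.~3.53]{DDS} imply the one above. Indeed, if $rs\cong1$ and one of $r,s$ is in $\W$, then both are, by 3 for 2, and $r(sr)\cong r$ gives $sr\sim1$.

For an arbitrary pair, the relation of \cite{DDS} can be described as follows. Call a nested homotopy \emph{uncrossed} if each closing step removes the most recently opened of all the frames present. Let $\approx_q$ be the least equivalence relation on uncrossed homotopies which is compatible with concatenation and with the four operations of \ref{operations}, and which contains {\bf G1}, {\bf G4}, the mirror image of {\bf G4} for $s\backslash-$, and the interchange law
\[
g'H\circ Kf\approx_q Kf'\circ gH\qquad(H:f\hp f',\ K:g\hp g').
\]

\begin{proposition}
Two sequences of simple homotopies define the same 2-cell of $\Ho$ if and only if their concatenations are related by $\approx_q$.
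\end{proposition}

\begin{proof}
An uncrossed homotopy is uniquely a concatenation of cell steps and of homotopies $(H/t)k$ and $h(s\backslash H)$, where $H$ is a shorter uncrossed homotopy. If $F$ sends $\W$ to quasiequivalences, we can therefore define its value under $\ov F$ by induction, cancelling $Ft$ or $Fs$. By uniqueness of cancellation, values commute with whiskering, and so they respect $\approx_q$. This proves one implication.

Conversely, the classes for $\approx_q$ are the 2-cells of a 2-category $\mathcal Q$ with the objects and arrows of $\ov\C$. By {\bf G4} and its mirror image, $\C\to\mathcal Q$ sends $\W$ to quasiequivalences. The value of a simple homotopy under this pseudofunctor is its own class, which proves the other implication.
\end{proof}

\section{On the interchange law for simple homotopies}

In \cite[App.~A]{DDS} it is suggested that the germ relation on simple homotopies does not imply the interchange law. The following finite example confirms this, even under the hypotheses of \cite[Th.~3.53]{DDS}.

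Let $\C$ be the category generated by
\[
d_0,d_1:X\to A,\quad s:A\to X,\quad h:A\to Y,\quad d'_0,d'_1:Y\to B,\quad s':B\to Y,
\]
with the relations $sd_j=1$ and $s'd'_k=1$. Let $\W$ consist of the arrows which do not involve $h$. This family satisfies 3 for 2 and is generated by split arrows.

There are four arrows $d'_khd_j:X\to B$, which we regard as the vertices of a cycle of length four. Consider a simple homotopy between two of them. If its cylinder object is $X$ or $A$, the index $k$ is determined by the arrow from that object to $B$. If it is $Y$ or $B$, the two arrows from $X$ to that object have the same index $j$, because they are coequalized by an arrow of $\W$. So the ends of a simple homotopy are equal or adjacent vertices.

A sequence of simple homotopies thus traces a walk on the cycle. Consider its class in the fundamental groupoid. This class does not change if we replace a homotopy by any parallel one, as the germ relation does. Nor does it change if we replace two consecutive homotopies by a single one, or delete a homotopy with equal ends. But the two sides of the interchange law for $hd_0\hp hd_1$ and $d'_0\hp d'_1$ go along opposite halves of the cycle, so they are not related by these operations.

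Their common 2-cell in $\Ho$ joins opposite vertices, so it is not the class of a single simple homotopy either. The sequences used in \cite{DDS} are therefore necessary.

\end{document}
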